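# Exact fluctuations and relaxation of non-linear hyperuniform interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The height spectrum $S_h(k)\sim|k|^{-1}$ of an interface between hyperuniform phases has so far rested on a linear equation and on a one-loop treatment of its marginal non-linearity. We treat the non-linear equation without expanding in the coupling. For a one-dimensional interface with an arbitrary tilt-dependent non-linearity, the steady state is exactly Gaussian, and $S_h(k)=D/(\gamma|k|)$ for every wave number and system size. For the quadratic non-linearity, at any non-zero strength, we prove that long-wavelength modes become independent Ornstein–Uhlenbeck processes. Their relaxation rate is proportional to $|k|^3\sqrt{\log(1/|k|)}$, with an amplitude that we determine exactly. The one-dimensional equation therefore has no strong-coupling phase.

---

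Hyperuniform fluids have anomalously weak density fluctuations at large scales [1]. Far from equilibrium, this happens when the noise conserves the center of mass [2]. Maire, Galliano, Plati and Berthier found that the interface between two such fluids is unusually smooth as well [3]. Their simulations and their linear interface equation give $S_h(\mathbf k)\equiv\langle|h_{\mathbf k}|^2\rangle\sim|\mathbf k|^{-1}$, where capillary wave theory gives $|\mathbf k|^{-2}$, and a dynamical exponent $z=3$. The linear theory has since been extended to droplets [4] and to higher multipole conservation [5]. A systematic route from bulk to interface equations is also available, although it leaves aside the non-linear terms of conserved non-equilibrium dynamics [6].

Non-linear terms matter here. Conserved interfaces out of equilibrium admit the $|\mathbf q|$KPZ term [7,8], which is marginal for a hyperuniform interface of dimension $d=1$. At one loop, Ref. [3] found an unchanged small-$k$ spectrum and a logarithmic correction to the relaxation time. That calculation needs a small coupling, and its authors expected the vertex to be renormalized at two loops, as in the conserved KPZ equation [9]. Nor can it exclude a distinct phase at strong coupling, such as the one reported for a related equation [10].

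Here we settle these questions in $d=1$. With $g$ the dimensionless coupling and $\Lambda$ the cutoff, the comparison is as follows:

$$
\begin{array}{c|cc}
 & \text{One loop [3], } g\ll1 & \text{This work, any } g>0\\ \hline
S_h(k)=D/(\gamma|k|) & k\to0 & \text{all } k \text{ and } L\\
\text{Steady state} & \text{not determined} & \text{exactly Gaussian}\\
\text{Rate }\gamma|k|^3\sqrt{2g\log(\Lambda/|k|)} & \text{leading order in } g & \text{exact as } k\to0\\
\text{Multi-time statistics} & \text{not determined} & \text{Ornstein–Uhlenbeck as } k\to0
\end{array}
$$

We write $h=L^{-d/2}\sum_{\mathbf k}h_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$ in a periodic box of side $L$, keep the modes $0<|\mathbf k|\le\Lambda$, and study

$$
\partial_th_{\mathbf k}=-\gamma|\mathbf k|^3h_{\mathbf k}+|\mathbf k|\,[F(\nabla h)]_{\mathbf k}+\sqrt{2D}\,|\mathbf k|\,\zeta_{\mathbf k}. \tag{1}
$$

The noise is Gaussian, with $\langle\zeta_{\mathbf k}(t)\zeta_{\mathbf k'}(t')\rangle=\delta_{\mathbf k+\mathbf k',0}\,\delta(t-t')$, and $F$ is a smooth real function of the tilt. The non-linear equation of Ref. [3] is the case $F=\lambda(\nabla h)^2$. In $d=1$ its coupling is $g=\lambda^2D/(\pi\gamma^3)$.

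**Theorem 1.** *Let $d=1$ and $F$ be arbitrary, or let $d=2$ and $F$ be harmonic. Then Eq. (1) has a unique steady state, which is the centered, translation-invariant Gaussian law with*

$$
S_h(\mathbf k)=\frac{D}{\gamma|\mathbf k|}. \tag{2}
$$

The reason is that the non-linear term conserves both phase-space volume and $\sum|\mathbf k||h_{\mathbf k}|^2$. The underlying identity is the one that makes the steady state Gaussian for the one-dimensional KPZ equation [11] and some anisotropic extensions [12]. Harmonic functions of the slope play a similar role in Ref. [13]. The identity applies to Eq. (1) because the hyperuniform noise and the non-linearity carry the same factor $|\mathbf k|$.

In $d=1$ the squared width is thus exactly $W^2=\frac{D}{\pi\gamma}\sum_{1\le i\le\Lambda L/2\pi}1/i$. In the harmonic case in $d=2$, it tends to the finite value $D\Lambda/(2\pi\gamma)$. All odd cumulants vanish, even when $F$ breaks the symmetry $h\to-h$. The small skewness measured in Ref. [3] was associated there with the marginal non-linearity, but it must come from terms absent from Eq. (1).

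The dynamics, in contrast, is changed by the non-linearity. Define

$$
\Gamma_k=\gamma|k|^3\sqrt{2g\log\frac{\Lambda}{|k|}}=|\lambda|\,|k|^3\sqrt{\frac{2D}{\pi\gamma}\log\frac{\Lambda}{|k|}}. \tag{3}
$$

**Theorem 2.** *Let $d=1$ and $F=\lambda(\partial_xh)^2$ with $\lambda\ne0$. Let $H$ be the Wick product of $h_{k_1},\dots,h_{k_j}$, normalized by $\langle|H|^2\rangle=1$, and let $l=\log(\Lambda/\max_i|k_i|)$. There are constants $c,C>0$, depending only on $g$ and $j$, such that in the steady state, for all $L$ and $t\ge0$,*

$$
\Big\langle\big|\,\mathbb E[H(t)\mid h(0)]-e^{-(\Gamma_{k_1}+\dots+\Gamma_{k_j})t}H(0)\big|^2\Big\rangle^{1/2}\le C\,l^{-c}. \tag{4}
$$

For $j=1$ this gives the dynamic structure factor:

$$
\langle h_k(t)h_{-k}(0)\rangle=\frac{D}{\gamma|k|}\Big[e^{-\Gamma_kt}+O(l^{-c})\Big].
$$

The correlation time of the longest mode therefore scales as $L^3/\sqrt{\log L}$. Using all $j$, we obtain a full scaling limit. As $L\to\infty$, with time measured in units of $1/\Gamma_{2\pi/L}$, the normalized modes $k=2\pi i/L$, $i=1,2,\dots$, converge in finite-dimensional distributions to independent Ornstein–Uhlenbeck processes with rates $i^3$.

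The amplitude in Eq. (3) contains the *bare* $\lambda$, so no higher-loop correction survives in it. It contains $D$ and $\gamma$ only through the static spectrum: $\Gamma_k^2=\frac2\pi\lambda^2|k|^7S_h(k)\log(\Lambda/|k|)$.

The proofs are in the Supplementary Material. They use the Fock-space method developed for exclusion processes [14], which gives $\sqrt{\log t}$ superdiffusivity for the anisotropic KPZ equation up to subleading diverging factors [15]. From Cannizzaro, Moulard and Toninelli [16] we borrow the idea of resumming the creation of high-momentum pairs and treating the other interactions as errors. They obtained a sharp Gaussian limit for the two-dimensional Burgers equation, since extended to other driven systems [17].

In those systems the bare diffusion transverse to the drive survives in the limit. Here no part of the bare relaxation survives, and the resummation alone fixes the rate only up to a constant factor. We add two steps. We eliminate the strongly coupled short wavelengths through their true resolvent, and we show that the flow to long wavelengths forgets the unknown coefficient that results.

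In summary, the $|k|^{-1}$ law is exact for the non-linear interface equation in $d=1$, and its long-wavelength dynamics is Gaussian at every coupling. These results concern Eq. (1), which we do not derive from a particle model. We have not optimized the exponent $c$, so Eq. (4) does not locate the onset of the asymptotic regime. The dynamics for general $F$ and the isotropic non-linearity in $d=2$ remain open.

### References

[1] S. Torquato, Phys. Rep. **745**, 1 (2018).
[2] D. Hexner and D. Levine, Phys. Rev. Lett. **118**, 020601 (2017).
[3] R. Maire, L. Galliano, A. Plati and L. Berthier, arXiv:2507.03957.
[4] R. Maire, arXiv:2602.20308.
[5] R. Maire, arXiv:2609.39299.
[6] L. Sarfati, J. Tailleur and F. van Wijland, arXiv:2605.16503.
[7] M. Besse, G. Fausti, M. E. Cates, B. Delamotte and C. Nardini, arXiv:2209.05096.
[8] J. Toner, arXiv:2211.06789.
[9] H. K. Janssen, Phys. Rev. Lett. **78**, 1082 (1997).
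[10] F. Caballero, C. Nardini, F. van Wijland and M. E. Cates, arXiv:1803.09525.
[11] D. A. Huse, C. L. Henley and D. S. Fisher, Phys. Rev. Lett. **55**, 2924 (1985).
[12] R. A. da Silveira and M. Kardar, arXiv:cond-mat/0302003.
[13] A. Borodin and F. Toninelli, arXiv:1806.10467.
[14] C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).
[15] G. Cannizzaro, D. Erhard and F. Toninelli, arXiv:2007.12203.
[16] G. Cannizzaro, Q. Moulard and F. Toninelli, arXiv:2501.00344.
[17] G. Cannizzaro, T. Klose and Q. Moulard, arXiv:2601.05945; Q. Moulard, arXiv:2610.18847.
[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

---

# Supplementary Material

## A. Derivation of the steady state

Let $Q=\sum_{\mathbf k}|\mathbf k||h_{\mathbf k}|^2$. The non-linear term changes $Q$ at the rate $-2\mathcal I[h]$, where $\mathcal I[h]=\int\nabla^2h\,F(\nabla h)\,d\mathbf x$. With subscripts denoting derivatives and repeated indices summed,

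$$
\frac{\delta\mathcal I}{\delta h}=F_{ij}\,\big(h_{im}h_{jm}-h_{ij}\nabla^2h\big).
$$

This vanishes in $d=1$. In $d=2$, the Cayley–Hamilton identity turns it into $-(F_{11}+F_{22})\det(h_{ij})$, which vanishes for harmonic $F$. Since $\mathcal I[0]=0$, we have $\mathcal I\equiv0$ in both cases.

The phase-space divergence of the non-linear term is

$$
\sum_{\mathbf k}i|\mathbf k|\,\mathbf k\cdot L^{-d}\!\int(\nabla F)(\nabla h)\,d\mathbf x=0,
$$

because the summand is odd in $\mathbf k$. The non-linear flow thus preserves the density proportional to $e^{-\gamma Q/2D}$. This density is also stationary for the linear part, so it solves the stationary Fokker–Planck equation.

Finally, the generator satisfies $\mathcal LQ\le C-cQ$, and the noise is non-degenerate. A finite-dimensional diffusion with these properties does not explode and has a unique stationary law, which is the normalized solution just found. This proves Theorem 1. ∎

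## B. Representation of the dynamics on a graph

From now on $d=1$ and $F=\lambda(\partial_xh)^2$, with $\lambda>0$ without loss of generality. We measure momenta in units of $\Lambda$ and time in units of $1/(\gamma\Lambda^3)$. The mode spacing is $\Delta=2\pi/(\Lambda L)$. Constants depend only on $g$ and $j$ unless indicated, and $a\asymp b$ means $c\le a/b\le C$.

In the steady state, the variables $\eta_k=i\,\mathrm{sgn}(k)\,h_k/\sqrt{S_h(k)}$ are standard complex Gaussians. With $a_k=\partial/\partial\eta_k$ we have $\eta_k=a_k^\dagger+a_{-k}$, and the generator is

$$
\mathcal L=-S+\mathcal A,\qquad S=\sum_k|k|^3a_k^\dagger a_k,\qquad
\mathcal A=i\sqrt{g\Delta/2}\sum_{p+q=k}k\sqrt{|kpq|}\;\eta_p\eta_qa_k .
$$

By Sec. A, $\mathcal A$ is anti-Hermitian. Its terms change the particle number by $+1$, $-1$ or $-3$. Hence the last part vanishes, and the second is minus the adjoint of the first.

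The normalized Wick products form an orthonormal basis. We label it by configurations $\mathbf n$ of particles, with occupation numbers $n_k$, and omit the vacuum, which decouples. An *edge* $e:\mathbf n\to\mathbf m$ replaces one particle $k$ by two particles $p,q$ with $p+q=k$. Multiplying each basis vector by $i$ to the power of its particle number makes all matrix elements real:

$$
\langle\mathbf m|\mathcal A|\mathbf n\rangle=-\langle\mathbf n|\mathcal A|\mathbf m\rangle=V_e=\mathrm{sgn}(k)\big(2g\Delta|k|^3|pq|\,n_km_pm_q\big)^{1/2}. \tag{S1}
$$

For $p=q$, the factor $m_pm_q$ is replaced by $m_p(m_p-1)/4$. From here on all vectors are real, and $a_k$ is the usual annihilation operator in this basis. We set $\|f\|_\pm=\|S^{\pm1/2}f\|$.

Sums over $k\in\mathbf n$ count multiplicities. For a configuration, let $N$ be the number of particles, and let

$$
P=\sum_{k\in\mathbf n}|k|,\qquad S=\sum_{k\in\mathbf n}|k|^3,\qquad\sigma=S^{1/3}.
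$$

Then $\sigma\le P\le N^{2/3}\sigma$. Along any edge, $P(\mathbf m)\ge P(\mathbf n)$ and $\sigma(\mathbf m)\ge\max(|p|,|q|,\sigma(\mathbf n)/2)$.

An edge is *steep* if $|p|,|q|>2P(\mathbf n)$, and *flat* otherwise.

- On a flat edge, $|p|,|q|\le3P(\mathbf n)$ and $P(\mathbf m)\le6P(\mathbf n)$.
- On a steep edge, the new momenta have opposite signs. We denote their moduli by $p$ and $p'=p-|k|$. Then $V_e^2=2g\Delta n_k|k|^3pp'$, and
$$4P(\mathbf n)<P(\mathbf m)\le3p\le3\sigma(\mathbf m).$$

The two particles created by a steep edge are the two largest in $\mathbf m$. Each configuration therefore has at most one steep parent, and **the steep edges form a forest**.

**Lemma 1.** *Let $\theta_e=[\sigma(\mathbf n)/\min(|k|,|p|,|q|)]^{1/4}\ge1$ and $K^2=N^{5/3}+N^{1/6}\log_+(1/\sigma)$. For all $f,f'$ and $B\ge1$,*

$$
\sum_{e\text{ flat},\ P(\mathbf m)\le B\sigma(\mathbf m)}|V_ef(\mathbf n)f'(\mathbf m)|\le C_B\|f\|_+\|f'\|_+, \tag{S2}
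$$

$$
\sum_e\theta_e|V_ef(\mathbf n)f'(\mathbf m)|\le C\|Kf\|_+\|f'\|_+. \tag{S3}
$$

*Proof.* Put $\omega_e=1$ on steep edges and $\omega_e=m_pm_q|pq|/P(\mathbf m)^2$ on flat ones. The weights of the edges ending at a given $\mathbf m$ sum to at most 2. By Cauchy–Schwarz, it suffices to bound, for each $\mathbf n$, the sum over outgoing edges of $X_e=V_e^2/(\omega_eS(\mathbf m))$ by $C_BS$ for (S2), and that of $\theta_e^2X_e$ by $CK^2S$ for (S3). Quantities without an argument refer to $\mathbf n$.

On a flat edge, $X_e\le2g\Delta n_k|k|^3P(\mathbf m)^2/\sigma(\mathbf m)^3$. For the edges in (S2) this is at most $2g\Delta n_k|k|^3B^3/P$. There are at most $6P/\Delta$ values of $p$, which gives (S2).

For a general flat edge,

$$
X_e\le\frac{C\Delta n_k|k|^3N^{4/3}}{\max(|p|,|q|,\sigma)},\qquad
\theta_e^2\le\Big(\frac\sigma{|k|}\Big)^{1/2}+\Big(\frac\sigma{|p|}\Big)^{1/2}+\Big(\frac\sigma{|q|}\Big)^{1/2}.
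$$

Summing $\theta_e^2X_e$ over $|p|,|q|\le3N^{2/3}\sigma$ gives at most $Cn_k|k|^{5/2}\sigma^{1/2}N^{4/3}\log(2N)$.

On a steep edge, $X_e\le2g\Delta n_k|k|^3/p$ and $\theta_e^2=(\sigma/|k|)^{1/2}$. The sum over $p$ is at most $Cn_k|k|^{5/2}\sigma^{1/2}\log_+(1/\sigma)$.

Hölder's inequality gives $\sigma^{1/2}\sum_{k\in\mathbf n}|k|^{5/2}\le N^{1/6}S$. Since $\log(2N)\le CN^{1/6}$, this proves (S3). ∎

By duality, Lemma 1 bounds the $\|\cdot\|_-$ norm of the corresponding part of $\mathcal Af$.

## C. Resummation of the steep edges

Let $\bar\nu(k)=[c_0^2+2g\log(1/|k|)]^{1/2}$, where $c_0\ge1$ is fixed below. For $|k|\le p$,

$$
\bar\nu(k)\le C\,\bar\nu(p)\,p/|k|. \tag{S4}
$$

For an even function $\nu\ge1$, define

$$
\Sigma_\nu(\mathbf n)=\sum_{k\in\mathbf n}|k|^3\nu(k),\qquad
I_\nu(k,\kappa)=2g\Delta\sum_{2|k|<p\le\kappa}\frac1{p\,[\nu(p)+\nu(p-|k|)]}.
$$

**Lemma 2.** *Suppose that $\bar\nu/A\le\nu\le A\bar\nu$ on $|k|\le\kappa$, that all momenta of $\mathbf n$ lie in this range, and that $P\le B\sigma$. Then, summing over the steep edges leaving $\mathbf n$,*

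$$
\sum_{p\le\kappa}\frac{V_e^2}{\Sigma_\nu(\mathbf m)}=\sum_{k\in\mathbf n}|k|^3I_\nu(k,\kappa)+O(S). \tag{S5}
$$

*Moreover, $I_{\bar\nu}(k,\kappa)=\bar\nu(k)-\bar\nu(\kappa)+O(1)$. The constants depend on $g,A,B$, but not on $c_0$.*

*Proof.* A particle $k$ contributes $2g\Delta|k|^3$ times the sum over $2P+|k|<p\le\kappa$ of

$$
\frac{pp'}{p^3\nu(p)+p'^3\nu(p')+\Sigma'},\qquad0\le\Sigma'\le\Sigma_\nu(\mathbf n).
$$

We make three changes.

1. We drop $\Sigma'$. By (S4), $\Sigma'\le C\bar\nu(p)\,pP^2$, so the summand changes by at most $CP^2/p^3$.
2. We replace the explicit powers of $p'$ by powers of $p$. The summand changes by at most $C|k|/p^2$.
3. We extend the sum down to $2|k|$. This adds at most $C|k|^3\log(3P/|k|)\le CP^2|k|$.

The first two changes cost $O(|k|^3)$ after summation over $p$. The third costs $O(P^3)=O(S)$ after summation over $k$. This proves (S5).

The formula for $I_{\bar\nu}$ follows by comparing the sum with $\int g\,dp/(p\bar\nu)$. Indeed, $d\bar\nu/dp=-g/(p\bar\nu)$, and the integrand has derivative $O(p^{-2})$. ∎

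Consider now a collection $\mathcal T$ of rooted trees made of steep edges, with a positive function $\Sigma$ on its vertices. Given $w$ at the roots, extend it along the edges by

$$
w(\mathbf m)=V_e\,w(\mathbf n)/\Sigma(\mathbf m),
$$

and by zero off the trees. Define

$$
\delta(\mathbf n)=\Sigma(\mathbf n)-S(\mathbf n)-\sum_{\text{children in }\mathcal T}V_e^2/\Sigma(\mathbf m).
$$

Let $\mathcal A_{\mathcal T}$ be the part of $\mathcal A$ carried by the tree edges. Direct substitution gives

$$
(S-\mathcal A_{\mathcal T})w=\Sigma w\,\mathbb 1_{\text{roots}}-\delta w. \tag{S6}
$$

The sum of $\Sigma w^2$ over the children of $\mathbf n$ equals $(\Sigma-S-\delta)w^2$ evaluated at $\mathbf n$. The trees are finite, so iterating this gives

$$
\Sigma(\mathbf n)w(\mathbf n)^2=\sum_{\mathbf n\text{ and its descendants}}(S+\delta)\,w^2. \tag{S7}
$$

If $\Sigma=\Sigma_{\bar\nu}$ and all steep children of $\mathbf n$ are kept, Lemma 2 with $\kappa=1$ gives $\delta=(c_0-1+O(1))S$. We fix $c_0$ large enough that in this case

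$$
0\le\delta\le CS\qquad\text{whenever }P\le3\sigma. \tag{S8}
$$

## D. Elimination of the short wavelengths

Let $M$ be large, and set

$$
G=M^{3/4},\qquad\kappa_0=e^{-M},\qquad\kappa_1=e^{-M-G},\qquad\kappa_2=e^{-M-2G}.
$$

A mode is *soft* if its modulus is at most $\kappa_2$, and *hard* otherwise. For a soft $k$, let $\mathcal H_k$ be spanned by the configurations of at most $M$ particles, all hard, with total momentum $k$. Each has at least two particles. Let $\mathcal L_k$ be the compression of $\mathcal L$ to this finite-dimensional space. It is invertible, because its symmetric part is $-S$.

With $\rho$ the smallest modulus in a configuration, put

$$
\Phi=M^{2/3}+N+\log_+(\kappa_0/\rho).
$$

On a pair in $\mathcal H_k$, consider the amplitude $\mathrm{sgn}(k)(2g\Delta pp')^{1/2}$. Let $\phi_k$ be its restriction to $p>\kappa_0$, and $\phi'_k$ its restriction to pairs with $p\le\kappa_0$ and $\Phi\le G$. Define

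$$
u_k=(-\mathcal L_k)^{-1}\phi_k,\qquad\tilde u_k=\mathbb 1_{\Phi\le G}\,u_k,\qquad b_k=\langle\phi_k+\phi_k',u_k\rangle .
$$

The support of $\tilde u_k$ has $N\le G$ and $\rho\ge\kappa_1$. The map $|\mathbf n\rangle\mapsto(-1)^N|{-\mathbf n}\rangle$ commutes with $\mathcal L$, so $b_{-k}=b_k$.

**Lemma 3.** *For large $M$, uniformly in $L$ and in the soft mode $k$,*

$$
b_k\asymp\sqrt M,\qquad\|\tilde u_k\|_+^2\le C\sqrt M,\qquad-\mathcal L_k\tilde u_k=\phi_k+\epsilon_k\ \text{ with }\ \|\epsilon_k\|_-\le C .
$$

*Proof.* We drop the index $k$ on vectors.

*Size of $b_k$.* Let $\psi$ be $\phi$ or $\phi'$, and write $[\psi]=\sum\psi^2/\Sigma_{\bar\nu}$. Lemma 2, applied to the single particle $k$, gives

$$
[\phi]=\bar\nu(\kappa_0)+O(1)\asymp\sqrt M,\qquad[\phi']\le\bar\nu(\kappa_2)-\bar\nu(\kappa_0)+O(1)\le CM^{1/4}.
$$

Take as roots the pairs in the support of $\psi$, with $w=\psi/\Sigma_{\bar\nu}$ there. Keep all their steep descendants and use $\Sigma=\Sigma_{\bar\nu}$. Since $P$ grows by a factor 4 at each generation, these trees have $N\le3+(M+G)/\log4\le M$, and they lie in $\mathcal H_k$. The roots have no parent in $\mathcal H_k$, so all other edges touching the trees are flat.

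Every vertex has $P\le3\sigma$, so (S2) applies to these flat edges with $B=36$. Together with (S6)–(S8), this gives

$$
-\mathcal L_kw=\psi+\mathcal E,\qquad\|w\|_+^2\le[\psi],\qquad\|\mathcal E\|_-\le C\|w\|_+ .
$$

Because $-\mathcal L_k^{T}=2S+\mathcal L_k$, we have $\langle w,\phi\rangle=\langle2Sw-\psi-\mathcal E,u\rangle$. Hence

$$
|\langle w,\phi\rangle+\langle\psi,u\rangle|\le C[\psi]^{1/2}\|u\|_+ .
$$

For $\psi=\phi$, the left side is $[\phi]+\|u\|_+^2$. It follows that $\langle\phi,u\rangle=\|u\|_+^2\asymp\sqrt M$.

For $\psi=\phi'$, the supports of $w$ and $\phi$ are disjoint, so $|\langle\phi',u\rangle|\le CM^{3/8}$. This proves the first two claims.

*Localization of $u$.* We use a weighted estimate of Combes–Thomas type [18]. Let $Z=\Phi^{16}$ and $f=Zu$. Pairing $-\mathcal L_ku=\phi$ with $Zf$ gives

$$
\|f\|_+^2=\langle f,Z\phi\rangle+\sum_eV_ef(\mathbf n)f(\mathbf m)\Big(\frac{Z(\mathbf m)}{Z(\mathbf n)}-\frac{Z(\mathbf n)}{Z(\mathbf m)}\Big). \tag{S9}
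$$

Each edge in $\mathcal H_k$ leaves at least one particle untouched. Let $s\le\sigma(\mathbf n)$ be the smallest modulus among the untouched particles. Both $\rho(\mathbf n)$ and $\rho(\mathbf m)$ lie between $s$ and the minimum of $s$ and the three moduli on the edge. Therefore

$$
|\Phi(\mathbf m)-\Phi(\mathbf n)|\le1+4\log\theta_e .
$$

Both values of $\Phi$ are at least $M^{2/3}+N(\mathbf n)$. For large $M$, the bracket in (S9) is thus bounded in modulus by $C\theta_e/(M^{2/3}+N(\mathbf n))$.

On $\mathcal H_k$ we have $\log_+(1/\sigma)\le2M$, which gives

$$
\frac{K}{M^{2/3}+N}\le CM^{-1/9},\qquad K\le CM^{5/6}.
$$

By (S3), the sum in (S9) is at most $CM^{-1/9}\|f\|_+^2$, and can be absorbed in the left side. So $\|f\|_+\le2\|Z\phi\|_-$.

On the support of $\phi$ we have $\Phi\le M^{2/3}+3$, and $\|\phi\|_-^2\le CM$. Hence

$$
\|u-\tilde u\|_+\le G^{-16}\|f\|_+\le CM^{-4/3}\sqrt M=CM^{-5/6}.
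$$

Finally, $\epsilon=\mathcal L_k(u-\tilde u)$. Using (S3) with $K\le CM^{5/6}$ gives $\|\epsilon\|_-\le C$. ∎

## E. Flow of the relaxation coefficient

On soft modes, define $\nu$ by descending recursion in $|k|$:

$$
\nu(k)=\beta_k+I_\nu(k,\kappa_2),\qquad\beta_k=b_k+\bar\nu(\kappa_2)-\bar\nu(\kappa_0). \tag{S10}
$$

By Lemma 3, $\sqrt M/A\le\beta_k\le A\sqrt M$ for some constant $A$. We know nothing about the regularity of $\beta_k$ in $k$, and the next lemma does not need any.

**Lemma 4.** *For large $M$ and all soft $k$, we have $\nu(k)\asymp\bar\nu(k)$ and*

$$
\nu(k)=\sqrt{2g\log(1/|k|)}\,\Big[1+O\Big(\big(M/\log(1/|k|)\big)^{c}\Big)\Big].
$$

*Proof.* Take $k>0$, write $\tau_p=\Delta/p$, and define

$$
x(k)=2A\sqrt M+g\!\sum_{k<p\le\kappa_2}\!\frac{\tau_p}{\nu(p)},\qquad
y(k)=\frac{\sqrt M}{2A}+g\!\sum_{k<p\le\kappa_2}\!\tau_p\,v(p),\qquad v=\frac2x-\frac{\nu}{x^2}.
$$

We first show that $y\le\nu\le x$. The upper bound follows from (S10), from $\frac2{a+b}\le\frac12(\frac1a+\frac1b)$, and from $\tau_p\le\tau_{p-k}$. In particular, $0<v\le2$.

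For the lower bound, let $p'=p-k$ with $p>2k$. We use the tangent to $s\mapsto1/s$ at $x(p)$, together with $0\le x(p')-x(p)\le2gk/p$:

$$
\frac2{\nu(p)+\nu(p')}\ge\frac2{x(p)}-\frac{\nu(p)+\nu(p')}{2x(p)^2}\ge\frac{v(p)+v(p')}2-\frac{Ck}p .
$$

Multiply by $g\tau_p$ and sum over $p$. Shifting the index by $k$ and restoring the end ranges costs $O(1)$. Thus $I_\nu(k,\kappa_2)\ge y(k)-\sqrt M/(2A)-C$, and $\nu\ge y$ for large $M$.

Next, the ratio $R=x/y\ge1$ contracts. In one step of the recursion,

$$
R(p-\Delta)-R(p)=\frac{g\tau_p}{y(p-\Delta)}\Big[\frac1\nu-\frac2y+\frac\nu{xy}\Big](p).
$$

The bracket is convex in $\nu$. At both $\nu=y$ and $\nu=x$ it equals $1/x-1/y=-(R-1)/x$. Hence

$$
R(p-\Delta)-1\le\big(R(p)-1\big)\Big(1-\frac{g\tau_p}{x(p)\,y(p-\Delta)}\Big), \tag{S11}
$$

and in particular $R\le4A^2$. The definition of $x$ also gives

$$
2g\tau_p\le x(p-\Delta)^2-x(p)^2\le2g\tau_pR(p)+g^2\tau_p^2 . \tag{S12}
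$$

Now $\sum\tau_p=\log(\kappa_2/k)+O(1)$, $\sum\tau_p^2\le C$ and $\log(1/\kappa_2)\asymp M$. So (S12) gives $x^2\asymp\log(1/k)$, which proves $\nu\asymp\bar\nu$.

Inserting this in (S11), we find for some $0<c\le1/2$ that

$$
R(k)-1\le C\exp\Big(-c\sum_{k<p\le\kappa_2}\frac{\tau_p}{\log(1/p)}\Big)\le C\Big(\frac M{\log(1/k)}\Big)^c .
$$

Summing (S12) once more gives $x^2=2g\log(1/k)\,[1+O((M/\log(1/k))^c)]$. Since $x/R\le\nu\le x$, the lemma follows. ∎

## F. Derivation of the relaxation law

Let $\mathbf r$ be the configuration $(k_1,\dots,k_j)$ of Theorem 2. We may assume that $l$ is large, because the left side of Eq. (4) never exceeds 2. We set $M=\sqrt l$.

Call a configuration *soft* if $P\le\kappa_2$. Then $\mathbf r$ is soft, and the children of a non-soft configuration are non-soft.

### The trial vector

Grow a tree from $\mathbf r$, with $w(\mathbf r)=1$. Keep all steep edges except those that leave a soft vertex and have $p>\kappa_0$. Use $\Sigma=\Sigma_\nu$ on soft vertices and $\Sigma=\Sigma_{\bar\nu}$ on the others. Every vertex satisfies $P\le\max(3,j)\,\sigma$, and soft vertices have $N\le j+l$.

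On non-soft vertices, (S8) holds. For a soft vertex, the children fall into three groups.

- Those with $p\le\kappa_2/3$ are soft.
- Those with $\kappa_2/3<p\le\kappa_2$ contribute $O(S)$ to $\sum V_e^2/\Sigma$, whichever $\Sigma$ is used.
- Those with $\kappa_2<p\le\kappa_0$ are non-soft. By Lemma 2 they contribute $S\,[\bar\nu(\kappa_2)-\bar\nu(\kappa_0)+O(1)]\le CM^{1/4}S$.

Lemmas 2 and 4 and Eq. (S10) therefore give, on soft vertices,

$$
\delta(\mathbf n)=b(\mathbf n)+O(S),\qquad b(\mathbf n)\equiv\sum_{k\in\mathbf n}|k|^3b_k\asymp\sqrt M\,S . \tag{S13}
$$

In particular $\delta\ge0$ on the whole tree.

Let $w_s$ be the restriction of $w$ to soft vertices. Applying (S7) at the root gives $\|w_s\|_+^2\le C\Sigma(\mathbf r)/\sqrt M$. Applying it at each non-soft child of a soft vertex gives $\|w-w_s\|_+^2\le CM^{1/4}\|w_s\|_+^2$. Thus

$$
\|w\|_+^2\le CM^{-1/4}\,\Sigma(\mathbf r). \tag{S14}
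$$

We factor the Fock space into hard and soft modes, and define

$$
\Psi=w+U,\qquad U=\sum_{k\text{ soft}}|k|^{3/2}\,\tilde u_k\otimes a_kw_s .
$$

The terms of $U$ are orthogonal, since their hard parts have different total momenta. In each term, the soft part has a smaller value of $S$ than the hard part. By Lemma 3,

$$
\|U\|_+^2\le C\sqrt M\,\|w_s\|_+^2\le C\,\Sigma(\mathbf r). \tag{S15}
$$

### Action of the generator

By (S1) and (S6),

$$
-\mathcal Lw=\Sigma(\mathbf r)|\mathbf r\rangle-\delta w-\sum_k|k|^{3/2}\phi_k\otimes a_kw_s-\mathcal A'w. \tag{S16}
$$

The sum comes from the steep edges omitted from the tree. The operator $\mathcal A'$ contains the flat edges and the steep edge ending at $\mathbf r$, if there is one. For that single edge, $V_e^2/S(\mathbf n)\le2g\Delta|pq|\le CS(\mathbf r)$. Together with (S2), this gives $\|\mathcal A'w\|_-\le C\|w\|_+$.

The vector $-\mathcal LU$ has four contributions.

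1. The hard part of $S$ and the edges with three hard momenta give $\sum_k|k|^{3/2}(\phi_k+\epsilon_k)\otimes a_kw_s$. The compression in $\mathcal L_k$ has no effect, because $G+1\le M$. The $\phi_k$ terms cancel the sum in (S16). By Lemma 3, the $\epsilon_k$ terms have $\|\cdot\|_-$ norm at most $C\|w_s\|_+$.

2. When the hard part consists of exactly two particles, their merger gives
$$\sum_k|k|^3\langle\phi_k+\phi_k',\tilde u_k\rangle\,a_k^\dagger a_kw_s=b\,w_s .$$
By (S13) and (S8), $\|b\,w_s-\delta w\|_-\le C\|w\|_+$.

3. Every other edge involves a soft momentum, and its lower end $\mathbf n$ contains a particle of modulus at least $\kappa_1$. On these edges $\theta_e\ge e^{G/4}$ and $K(\mathbf n)\le Cl$. By (S3), they contribute at most $Cl\,e^{-G/4}\|U\|_+$ in $\|\cdot\|_-$ norm.

4. The soft part of $S$ contributes at most $(\kappa_2/\kappa_1)^3\|U\|_+=e^{-3G}\|U\|_+$ in the same norm.

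Since $G=l^{3/8}$, the last two contributions are negligible by (S15). With (S14), we obtain

$$
-\mathcal L\Psi=\Sigma(\mathbf r)|\mathbf r\rangle+\mathcal E,\qquad\|\mathcal E\|_-^2\le C\,l^{-1/8}\,\Sigma(\mathbf r). \tag{S17}
$$

### Distance to the initial vector

Take a child $\mathbf m$ of $\mathbf r$, created with modulus $p$. It and all its descendants have $S\ge p^3$. By (S7), they contribute at most $V_e^2/(p^3\Sigma(\mathbf m))$ to $\|w\|^2$. Using (S4),

$$
\big\|w-|\mathbf r\rangle\big\|^2\le CS(\mathbf r)\,\Delta\!\!\sum_{p>2P(\mathbf r)}\!\frac1{p^4\bar\nu(p)}\le\frac C{\bar\nu(P(\mathbf r))}\le Cl^{-1/2}.
$$

Also $\|U\|^2\le\kappa_1^{-3}\|U\|_+^2\le C\kappa_1^{-3}\Sigma(\mathbf r)$. This is exponentially small in $l$, because $\Sigma(\mathbf r)\le Ce^{-3l}\sqrt l$. Hence

$$
\big\|\Psi-|\mathbf r\rangle\big\|\le Cl^{-1/4}. \tag{S18}
$$

### Time evolution

The vector $\Psi$ is a polynomial in the modes, so it lies in the domain of $\mathcal L$. The identity $\langle f,\mathcal Lf\rangle=-\|f\|_+^2$ holds on that domain. Indeed, cutoff functions of $Q$ commute with $\mathcal A$, so smooth compactly supported functions form a core.

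Write $\Sigma=\Sigma(\mathbf r)$ and $f(t)=e^{t\mathcal L}\Psi-e^{-\Sigma t}\Psi$. By (S17),

$$
\dot f=\mathcal Lf+e^{-\Sigma t}\big[\Sigma(\Psi-|\mathbf r\rangle)-\mathcal E\big],\qquad f(0)=0 .
$$

It follows that

$$
\frac d{dt}\|f\|^2\le\tfrac12e^{-2\Sigma t}\|\mathcal E\|_-^2+2\Sigma e^{-\Sigma t}\|f\|\,\big\|\Psi-|\mathbf r\rangle\big\| .
$$

Integrating, $Y=\sup_t\|f(t)\|$ satisfies $Y^2\le\|\mathcal E\|_-^2/(4\Sigma)+2Y\|\Psi-|\mathbf r\rangle\|$. By (S17) and (S18), $Y\le Cl^{-1/16}$. The semigroup is a contraction, so (S18) then gives

$$
\sup_{t\ge0}\big\|e^{t\mathcal L}|\mathbf r\rangle-e^{-\Sigma t}|\mathbf r\rangle\big\|\le Cl^{-1/16}.
$$

Lemma 4 with $M=\sqrt l$ gives $\Sigma=(1+O(l^{-c}))\sum_i\Gamma_{k_i}$. Replacing $\Sigma$ by $\sum_i\Gamma_{k_i}$ thus changes the exponential by $O(l^{-c})$, uniformly in $t$. This proves Theorem 2. ∎

For the scaling limit, fix finitely many modes $k=2\pi i/L$, and note that $\Gamma_{2\pi i/L}/\Gamma_{2\pi/L}\to|i|^3$. By Theorem 1, the joint law of the normalized modes does not depend on $L$. By Theorem 2, the rescaled semigroup converges in $L^2$ to the Ornstein–Uhlenbeck semigroup on their Wick products. Density and contractivity extend this convergence to all square-integrable functions of these modes. Applying it successively to products of bounded functions at different times, with the Markov property, gives the convergence of finite-dimensional distributions.
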